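\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\Next}{\ensuremath{\mathsf{Next}}}
\newcommand{\Sweep}{\ensuremath{\mathsf{Sweep}}}
\newcommand{\Jump}{\ensuremath{\mathsf{Jump}}}
\newcommand{\Search}{\ensuremath{\mathsf{Search}}}
\newcommand{\lev}{\ensuremath{\mathrm{lev}}}
\newcommand{\cC}{\ensuremath{\mathcal{C}}}

\title{Faster Simulation of Arbitrary Nondeterministic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The textbook algorithm decides in $O(nm)$ time whether a nondeterministic finite automaton of size $m$ accepts a string of length $n$. Faster algorithms are known for automata that are acyclic, dense, or built from regular expressions, but none of them handles a general sparse automaton. We give a deterministic word RAM algorithm that works for every automaton over a fixed alphabet and uses $O(nm(\log\log n/\log n)^{1/3} + n + n^{\gamma} m\log m)$ time, for any constant $\gamma>0$. The same bound follows for string matching in labeled graphs with cycles. For automata of bounded out-degree without $\epsilon$-transitions we obtain a smaller speedup that is independent of the alphabet.
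\end{abstract}

{\bf Keywords:} NFA Acceptance; String Matching in Labeled Graphs; Chain Decomposition; Bit-Parallelism; Four Russians Technique.

\section{Introduction}\label{sec:intro}

We study the simulation of nondeterministic finite automata (NFAs) on a word RAM whose word length $w$ is at least logarithmic in the input size. We show that the standard state-set simulation can be made asymptotically faster without any assumption on how the states are connected. The algorithm uses tabulation in the spirit of Arlazarov et al.~\cite{ADKF70}. Our tables are indexed by short strings, and the entry for a string is a schedule for moving an arbitrary state set across it. We describe the problems, earlier work, and our bounds next.

\paragraph{NFA Acceptance}
Given an NFA $A$ and a string $S$, the \textsc{NFA Acceptance} problem is to decide whether $A$ accepts $S$. Let $m$ be the total number of states and transitions of $A$, let $n$ be the length of $S$, and let $\sigma$ be the size of the alphabet. Maintaining the set of reachable states, as in Thompson's algorithm~\cite{Thompson68}, takes $O(nm)$ time. Bringmann et al.~\cite{BGKL24} survey the many forms in which this problem appears.

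The bound has been improved for several classes of automata. For automata built from regular expressions, Myers~\cite{Myers92} saved a logarithmic factor, and later work saved more~\cite{BT09,BG26}. These algorithms cut the automaton into small pieces that are joined by few transitions. A general automaton may be an expander, and then no such decomposition exists. For acyclic automata a factor of $w$ can be saved by treating $w$ positions of the string at once and visiting the states in topological order; see Rautiainen et al.~\cite{RMM19}. For dense automata with $q$ states over a fixed alphabet, online matrix--vector multiplication gives $q^2/2^{\Omega(\sqrt{\log q})}$ time per letter~\cite{LW17,BGKL24}. Very recently, Jin~\cite{Jin26} obtained a randomized polynomial speedup in the dense case by fast matrix multiplication, and a deterministic bound for long strings is given in~\cite{WordBreak26}. These methods improve on $q^2$ time per letter and do not help when $m=O(q)$.

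For sparse automata, time $O((nm)^{1-\gamma})$ with constant $\gamma>0$ would refute the strong exponential time hypothesis~\cite{BI16,PS20,EMTG23}. Even saving every power of the logarithm would imply new circuit lower bounds~\cite{GHT21}. This leaves the question of whether anything can be saved. To our knowledge, no $o(nm)$ bound was known for general sparse automata, even over two letters and with $m=n$.

In Section~\ref{sec:nfa}, we answer this question. For $\lambda=2+\log_\sigma n$ and any constant $\gamma>0$, we solve \textsc{NFA Acceptance} deterministically in
\[
O\left(nm\left(\frac{\log\lambda}{\lambda}\right)^{1/3}+n+n^{\gamma}m\log m\right)
\]
time and $O(n^\gamma m)$ space. The automaton may have cycles, $\epsilon$-transitions, and states of any degree. When $n$ and $m$ are polynomially related, the time is $o(nm)$ for all alphabets of size $n^{o(1)}$.

We use several known ideas. Bit-parallel simulation goes back to Baeza-Yates and Gonnet~\cite{BYG92}, and positions of the string are processed in batches in~\cite{RMM19,BGKL24,Jin26}. Greedy chain decompositions of partial orders were used for sorting by Cardinal et al.~\cite{CFJJM13}, and shortcuts along chains were used for reachability by Kogan and Parter~\cite{KP22}. The new step is to derive from two chain decompositions an order of evaluation in which, for every initial state set, only a small fraction of the computation must be done one state at a time.

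\paragraph{Large Alphabets}
The speedup above disappears when $\sigma=n^{\Omega(1)}$. In Section~\ref{sec:alphabets}, we consider automata without $\epsilon$-transitions in which every state has $O(1)$ outgoing transitions. For these we save a factor of $(\log n)^{1/6}/(\log\log n)^{1/3}$, regardless of $\sigma$. We do not obtain a speedup for unrestricted automata over alphabets of polynomial size.

\paragraph{String Matching in Labeled Graphs}
Here we ask whether a pattern of length $n$ is spelled along a walk in a vertex-labeled graph of size $m$. Amir et al.~\cite{ALL00} solved this problem in $O(nm)$ time. The bit-parallel algorithm of Rautiainen et al.~\cite{RMM19} is faster on acyclic graphs, but it gives no worst-case improvement on graphs with cycles. In Section~\ref{sec:graphs}, we transfer our bounds to this problem, with cycles allowed.

\section{NFA Acceptance}\label{sec:nfa}

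Let $A$ be an NFA of size $m\geq 2$ over the alphabet $\Sigma=\{0,\ldots,\sigma-1\}$, where $\sigma\geq 2$. The main task of this section is to advance a state set over a block of $\tau=g^3\ceil{\log g}$ letters in $O(\tau m/g)$ time, after preprocessing that depends on the block but not on the state set. Here $g\geq 2$ is an integer parameter, and logarithms are binary. We will choose $g$ so that all possible blocks can be preprocessed.

\subsection{Automata and Layered Graphs}\label{sec:layered}

An NFA has a set $Q$ of states, some of which are start states and some of which are accepting. Its transitions are labeled by letters or by the empty string $\epsilon$. A state set is \emph{closed} if no $\epsilon$-transition leaves it. For a closed set $X$ and a string $u$, let $\Next(X,u)$ be the set of states reachable from $X$ by a path that spells $u$. This set is again closed. If $X_0$ consists of the states reachable from the start states by zero or more $\epsilon$-transitions, then $A$ accepts $S$ exactly when $\Next(X_0,S)$ contains an accepting state.

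We assume that the $\epsilon$-transitions form no cycle and that every state has at most two outgoing transitions. For the first property, contract the strongly connected components of the $\epsilon$-transitions and discard $\epsilon$-loops. For the second, replace each state of larger out-degree by the root of a binary tree of $\epsilon$-transitions whose leaves carry one outgoing transition each. This takes $O(m)$ time and leaves an equivalent automaton of size $O(m)$. Closed sets can be translated to the new automaton and back in $O(m)$ time. Let $q=|Q|=O(m)$.

Set
\[
\Delta=g\ceil{\log g},\qquad k=g\Delta,\qquad \tau=gk,
\]
and assume that $\tau\leq w$. Fix a \emph{block} $u=u_1\cdots u_\tau$. Its \emph{layered graph} $G$ has a node $(p,i)$ for every $p\in Q$ and $0\leq i\leq\tau$. The nodes $(p,i)$ with a fixed $i$ form \emph{layer} $i$. For each $1\leq i\leq\tau$ the graph has
\begin{itemize}
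\item an edge from $(p,i-1)$ to $(p',i)$ for every transition from $p$ to $p'$ labeled $u_i$, and
\item an edge from $(p,i)$ to $(p',i)$ for every $\epsilon$-transition from $p$ to $p'$.
\end{itemize}
The graph is acyclic, has size $O(\tau m)$, and has out-degree at most two. We say that $a$ \emph{reaches} $b$ if there is a path from $a$ to $b$, possibly of length zero. Given a closed set $X$, a node is \emph{active} if some node of $X\times\{0\}$ reaches it. The active nodes of layer $\tau$ give $\Next(X,u)$.

Let $V$ be the set of nodes outside layer $0$, so $|V|=gkq$. The \emph{segment} of $(p,i)$ is $\ceil{i/g}$. Thus $V$ is divided into $k$ segments of $g$ layers each, and layer $0$ is segment $0$. The $kq$ nodes of $V$ in the layers $g,2g,\ldots,kg$ are the \emph{boundary nodes}.

Let $v$ be a node in segment $j\geq1$. An \emph{entry} of $v$ is a node $e$ in layer $(j-1)g$ such that some path from $e$ to $v$ has all its other nodes in segment $j$. Every path to $v$ from an earlier segment passes through an entry of $v$. In particular, $v$ is active if and only if it has an active entry.

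For $a,b\in V$, write $a\prec b$ if $a$ reaches $b$ and lies in an earlier segment. This is a strict partial order. A \emph{chain} is a totally ordered subset, and it has at most $k$ elements. For every $X$, the active nodes of a chain form a suffix of the chain.

\subsection{Outline of Algorithm}

We keep one bit per word for each of the $k$ segments. In $O(gm)$ time we can then propagate activity through all segments at once. Repeating this $k$ times would find all active nodes, but would save nothing.

To repeat it less often, we use that a chain changes from inactive to active at most once. We divide $V$ into $O(g\log g)$ \emph{levels} and complete them in order. Each long chain is spread over many levels. Once one of its nodes is known to be active, its nodes in later levels can be filled in without searching. Only the level in which the chain first becomes active requires a graph search, and that level contains a small fraction of the chain. For the nodes of short chains we arrange that all entries lie in earlier levels, so the parallel propagation handles them exactly.

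There is one more difficulty: we cannot afford to fill in the nodes of $V$ one by one. We therefore use two chain partitions. The first attaches nodes to boundary nodes, and the second supplies shortcuts between boundary nodes. Section~\ref{sec:decomposing} defines the partitions and the levels, Section~\ref{sec:simulating} gives the simulation, and Section~\ref{sec:tables} gives the preprocessing.

\subsection{Decomposing the Layered Graph}\label{sec:decomposing}

We need to consider sets in which a node may occur several times. Let $U$ be a set of \emph{items}, each located at a node of $V$. Items are ordered by $\prec$ according to their nodes, so two items at the same node are incomparable. An item inherits the attributes of its node, such as being active.

A \emph{greedy partition} of $U$ is obtained by repeatedly removing a chain of maximum size from the remaining items. For an item $x$, let $L(x)$ be the size of the removed chain that contains $x$. Write $H_k=1+1/2+\cdots+1/k$. The following is the usual harmonic argument for greedy covering; compare Chv\'atal~\cite{Chvatal79}.

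\begin{lemma}\label{lem:harmonic}
Given a greedy partition of $U$, every chain $P\subseteq U$ satisfies $\sum_{x\in P}1/L(x)\leq H_k$.
\end{lemma}

\begin{proof}
List the items of $P$ as $x_1,x_2,\ldots$ in reverse order of removal, breaking ties arbitrarily. Just before $x_j$ is removed, the items $x_1,\ldots,x_j$ are all present, and they form a chain. Hence $L(x_j)\geq j$. Finally, $|P|\leq k$.
\end{proof}

We call a chain of a greedy partition \emph{short} if it has at most $g$ items, and \emph{long} otherwise. We use the following two partitions.

\begin{itemize}
\item Let $\cC_1$ be a greedy partition of $V$, with one item per node. Suppose that $v$ is not the first node of its chain. The preceding node of the chain reaches some entry of $v$. Fix one such entry and call it the \emph{anchor} of $v$. It is a boundary node.

\item For each boundary node $e$, let $W(e)$ be the number of nodes with anchor $e$, and place $\ceil{W(e)/g}$ new items at $e$. Let $\cC_2$ be a greedy partition of these items. Their number is at most
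\begin{equation}\label{eq:items}
|V|/g+kq=2kq.
\end{equation}
\end{itemize}

Give each item $x$ of either partition the weight $\ceil{k/L(x)}$. The weight $\omega(v)$ of a node $v\in V$ is the largest weight of an item at $v$ in either partition. The \emph{depth} $d(v)$ is the maximum total weight of a chain in $V$ whose last node reaches $v$. The \emph{level} of $v$ is
\[
\lev(v)=\floor{d(v)/\Delta}.
\]
None of these definitions depends on the state set $X$.

\begin{lemma}\label{lem:levels}
The levels have the following properties.
\begin{enumerate}
\item[(a)] Every level is at most $\Lambda=\floor{2g(H_k+1)}=O(g\log g)$.
\item[(b)] If $a,b\in V$ and $a$ reaches $b$, then $\lev(a)\leq\lev(b)$.
\item[(c)] If some item at $v$ belongs to a short chain of $\cC_1$ or $\cC_2$, then every entry of $v$ lies in layer $0$ or has level less than $\lev(v)$.
\item[(d)] A long chain of size $L$ has fewer than $2L/g$ items in any one level.
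\end{enumerate}
\end{lemma}

\begin{proof}
Take a chain in $V$, and choose at each of its nodes an item of largest weight. The chosen items of $\cC_1$ form a chain, and so do the chosen items of $\cC_2$. By Lemma~\ref{lem:harmonic}, each of these two chains has weight at most $kH_k+k$. Hence $d(v)\leq 2k(H_k+1)$ for all $v$, and (a) follows from $k=g\Delta$.

A chain whose last node reaches $a$ also has its last node reaching $b$. This gives (b).

Next suppose that $a\prec b$. The last node of a chain attaining $d(a)$ reaches $b$ and lies in an earlier segment than $b$. We can therefore append $b$ to this chain, and
\begin{equation}\label{eq:depth}
d(b)\geq d(a)+\omega(b).
\end{equation}

Under the assumption of (c) we have $\omega(v)\geq k/g=\Delta$. Every entry $e\in V$ of $v$ satisfies $e\prec v$, so \eqref{eq:depth} gives $\lev(v)\geq\lev(e)+1$.

For (d), inequality \eqref{eq:depth} shows that the depth grows by at least $k/L$ from one item of the chain to the next. If $c$ items of the chain have the same level, then $(c-1)k/L<\Delta$. Thus $c<L/g+1<2L/g$.
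\end{proof}

Finally we define the shortcuts. Let $y$ be an item of $\cC_2$ whose chain contains an item of level less than $\lev(y)$, and let $x$ be the last such item of the chain. The pair consisting of the node of $x$ and the node of $y$ is a \emph{shortcut of level $\lev(y)$}. Its first node reaches its second node. By \eqref{eq:items} there are at most $2kq$ shortcuts.

\subsection{Simulating a Block}\label{sec:simulating}

We are now given a closed set $X$, and we want to \emph{mark} the active nodes. Initially the marked nodes are those of $X\times\{0\}$. Marks are never removed.

For every state $p$ and every $1\leq i\leq g$ we keep a word $M_i[p]$. For $0\leq j<k$, bit $j$ of this word is the mark of the node $(p,jg+i)$. A single mark can be read or set in constant time. For a letter $\alpha$, let $K_i[\alpha]$ be the $k$-bit mask in which bit $j$ is set exactly when $u_{jg+i}=\alpha$. These masks are precomputed and stored with the transitions. We use three operations.

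\begin{description}
\item[$\Sweep$:] For every state $p$, let $M_0[p]$ be $M_g[p]$ shifted left by one position, with bit $0$ set if $p\in X$. Then do the following for $i=1,\ldots,g$.
\begin{enumerate}
\item For every transition from $p$ to $p'$ labeled by a letter $\alpha$, set
\[
M_i[p']:=M_i[p']\vee\bigl(M_{i-1}[p]\wedge K_i[\alpha]\bigr).
\]
\item For every $\epsilon$-transition from $p$ to $p'$, in topological order of $p$ with respect to the $\epsilon$-transitions, set $M_i[p']:=M_i[p']\vee M_i[p]$.
\end{enumerate}

\item[$\Jump(\ell)$:] For every shortcut $(a,b)$ of level $\ell$, mark $b$ if $a$ is marked.

\item[$\Search(\ell)$:] Push all marked boundary nodes of level $\ell$ on a stack. While the stack is not empty, pop a node and inspect its outgoing edges. Whenever the head of such an edge is unmarked and has level $\ell$, mark it and push it.
\end{description}

Each operation marks only nodes that are reached by marked nodes. Hence every marked node is active at all times.

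\begin{lemma}\label{lem:sweep}
A call to $\Sweep$ takes $O(gm)$ time. When it ends, the following hold.
\begin{enumerate}
\item[(a)] If an edge leads from a marked node $a$ to an unmarked node, then the edge joins two different segments, and $a$ is a boundary node that was unmarked before the call.
\item[(b)] Every node with an entry that was marked before the call is marked.
\end{enumerate}
\end{lemma}

\begin{proof}
The time bound is immediate. The words $M_i[\cdot]$ change only in iteration $i$. Step 2 of that iteration closes them under $\epsilon$-transitions. For $i\geq2$, step 1 reads the final values of $M_{i-1}[\cdot]$. Thus no edge inside a segment leads from a marked to an unmarked node at the end. The edges between segments are treated in step 1 for $i=1$, using the marks that their tails had before the call. The marks in layer $0$ never change. This proves (a).

For (b), take a path from the marked entry whose other nodes lie in one segment, and apply (a) to each of its edges in turn.
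\end{proof}

The simulation consists of \emph{rounds} $\ell=0,1,\ldots,\Lambda$. Round $\ell$ executes
\[
\Sweep;\quad\Jump(\ell);\quad\Sweep;\quad\Search(\ell).
\]
We first prove that it is correct.

\begin{lemma}\label{lem:correct}
After round $\ell$, every active node of level at most $\ell$ is marked.
\end{lemma}

\begin{proof}
We use induction on $\ell$, so all active nodes of level less than $\ell$ are marked when round $\ell$ begins. Suppose that an active node of level $\ell$ is unmarked when the round ends. Take a path to it from $X\times\{0\}$. Let $b$ be the first unmarked node on the path, and let $a$ be the node before it. By Lemma~\ref{lem:levels}(b) and the induction hypothesis, $\lev(b)=\ell$.

It suffices to show that $\Search(\ell)$ pushed $a$, since it would then have marked $b$. This is clear if $\Search(\ell)$ marked $a$. Otherwise $a$ was marked and $b$ was unmarked at the end of the second sweep. By Lemma~\ref{lem:sweep}(a), $a$ is a boundary node that was unmarked before that sweep. Since $a$ is active, the induction hypothesis gives $\lev(a)\geq\ell$. Also $\lev(a)\leq\lev(b)=\ell$. So $a$ was pushed at the start of the search.
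\end{proof}

The searches are the only part of the algorithm whose cost depends on $X$. The next lemma shows that they visit an $O(1/g)$ fraction of $V$.

\begin{lemma}\label{lem:search}
For every closed set $X$, the calls to $\Search$ mark at most $5kq$ nodes in total.
\end{lemma}

\begin{proof}
Call a boundary node $e$ with $W(e)>0$ \emph{late} if it is active but is still unmarked when the second sweep of round $\lev(e)$ begins. We first bound the sum of $W(e)$ over the late nodes.

Suppose that an active node $v$ has an item in a short chain of either partition. It has an active entry. By Lemmas~\ref{lem:levels}(c) and~\ref{lem:correct}, this entry is marked before round $\lev(v)$. By Lemma~\ref{lem:sweep}(b),
\begin{equation}\label{eq:short}
\text{$v$ is marked after the first sweep of round $\lev(v)$.}
\end{equation}
In particular, all items of $\cC_2$ at late nodes belong to long chains.

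Consider a long chain of $\cC_2$ of size $L$ that contains an active item, and let $\ell^*$ be the level of its first active item. Items of the chain with level less than $\ell^*$ are inactive. Let $y$ be an item of the chain with level $\ell>\ell^*$, and let $x$ be the last item of the chain with level less than $\ell$. Then $x$ is equal to or follows the first active item, so it is active. By Lemma~\ref{lem:correct} its node is marked before round $\ell$, and therefore $\Jump(\ell)$ marks the node of $y$. It follows that the items of this chain at late nodes all have level $\ell^*$. By Lemma~\ref{lem:levels}(d) there are fewer than $2L/g$ of them.

Summing over the chains and using \eqref{eq:items}, at most $4kq/g$ items of $\cC_2$ lie at late nodes. A boundary node $e$ carries at least $W(e)/g$ such items, so
\begin{equation}\label{eq:late}
\sum_{e\text{ late}}W(e)\leq 4kq.
\end{equation}

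Now let $v$ be a node marked by $\Search(\ell)$, so that $\lev(v)=\ell$. By \eqref{eq:short}, the chain of $\cC_1$ containing $v$ is long. There are at most $|V|/g=kq$ long chains in $\cC_1$, and hence at most $kq$ such nodes $v$ are the first active node of their chain.

For any other such $v$, the preceding node of its chain is active. That node reaches the anchor $e$ of $v$, so $e$ is active. The second sweep of round $\ell$ did not mark $v$. By Lemma~\ref{lem:sweep}(b), $e$ was therefore unmarked when that sweep began. Lemma~\ref{lem:correct} gives $\lev(e)\geq\ell$, and Lemma~\ref{lem:levels}(b) gives $\lev(e)\leq\ell$. Thus $e$ is late. By \eqref{eq:late}, at most $4kq$ nodes have a late anchor.
\end{proof}

We can now add up the costs, assuming that the shortcuts and the boundary nodes are stored in lists by level. Initialization takes $O(gm)$ time. The sweeps take $O(\Lambda gm)=O(mg^2\log g)=O(km)$ time. Every shortcut and every boundary node occurs in one list, so scanning the lists takes $O(kq)$ time over all rounds. Since $G$ has out-degree at most two, Lemma~\ref{lem:search} bounds the rest of the searches by $O(kq)$. The total is $O(km)=O(\tau m/g)$.

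After the last round, bit $k-1$ of the words $M_g[\cdot]$ gives $\Next(X,u)$. By taking the bitwise OR of $M_i[p]$ over the accepting states $p$, for each $i$, we also learn which prefixes of the block lead to an accepting state.

\subsection{Constructing the Tables}\label{sec:tables}

The \emph{schedule} of a block consists of the graph $G$, the masks, the level of each node, and the lists of shortcuts and boundary nodes of each level. It occupies $O(\tau m)$ words. We now show how to construct it.

First consider depths. Given any nonnegative node weights $\omega$, let $d^-(v)$ be the maximum weight of a chain all of whose nodes $a$ satisfy $a\prec v$. This is the maximum of $d(e)$ over the entries $e$ of $v$, where we put $d=0$ in layer $0$ and let an empty maximum be $0$. Therefore $d^-(v)$ is the maximum, over the edges $(a,v)$, of $d(a)$ if $a$ lies in the previous segment and of $d^-(a)$ otherwise. Moreover,
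\[
d(v)=\max\Bigl(\omega(v)+d^-(v),\ \max_{(a,v)\in E(G)}d(a)\Bigr).
\]
Both functions can thus be computed in $O(\tau m)$ time in topological order.

For the greedy partitions we use blocking flows. A flow is \emph{blocking} if every path from the source to the sink contains a saturated edge. Sleator and Tarjan~\cite{ST83} showed that an integral blocking flow in an acyclic network of size $N$ with integer capacities can be found deterministically in $O(N\log N)$ time and $O(N)$ space.

\begin{lemma}\label{lem:greedy}
Let $U$ be a set of $O(\tau m)$ items. A greedy partition of $U$ can be computed in $O(k^2\tau m\log(\tau m))$ time and $O(k\tau m)$ space. Within the same bounds we can find, for all consecutive items $x\prec y$ of its chains, an entry of $y$ that is reached by $x$.
\end{lemma}

\begin{proof}
We run phases $h=k,k-1,\ldots,1$. At the start of phase $h$, no chain of remaining items has more than $h$ items. The phase removes a maximal family of disjoint chains of size $h$. This maintains the invariant and produces a greedy partition.

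Let the \emph{height} of a remaining item be the largest size of a chain of remaining items that ends in it. If we give weight $1$ to the nodes with a remaining item and weight $0$ to the others, then an item at $v$ has height $1+d^-(v)$. In any chain of size $h$, the $i$th item has height exactly $i$, since otherwise there would be a longer chain.

We build a network as follows. Every remaining item $x$ becomes an edge $(x^-,x^+)$ of capacity $1$. All other edges have capacity $|U|+1$. The source is joined to $x^-$ for the items $x$ of height $1$, and $x^+$ is joined to the sink for the items $x$ of height $h$. For each $1\leq i<h$ we add:
\begin{itemize}
\item a copy $G_i$ of $G$, and a copy $G_i'$ of $G$ without the edges between segments;
\item for every edge $(a,b)$ of $G$ between two segments, a \emph{bridge} from $a$ in $G_i$ to $b$ in $G_i'$;
\item for every item $x$ of height $i$, an edge from $x^+$ to the node of $x$ in $G_i$;
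\item for every item $y$ of height $i+1$, an edge from the node of $y$ in $G_i'$ to $y^-$.
\end{itemize}
The network is acyclic and has size $O(k\tau m)$. For items $x$ and $y$ of heights $i$ and $i+1$, there is a path from $x^+$ to $y^-$ if and only if $x\prec y$. Such a path uses exactly one bridge, and the tail of the bridge is an entry of $y$ reached by $x$. Hence the item sequences on paths from the source to the sink are exactly the chains of size $h$. Only item edges can be saturated, so a path decomposition of an integral blocking flow gives a maximal family of disjoint chains of size $h$.

The paths may be long, so we do not trace them individually. Create one token for each unit of flow, and process the network in topological order. At each vertex, concatenate the incoming lists of tokens and split the result according to the flows on the outgoing edges. With the lists stored in balanced trees, this costs $O(\log(\tau m))$ time per edge. Each item edge carries at most one token, which identifies its chain. At each bridge we enumerate the tokens and record the tail of the bridge with each of them. There are at most $|U|$ such records, since each one corresponds to a different item $y$.

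A phase therefore takes $O(k\tau m\log(\tau m))$ time, and there are $k$ phases.
\end{proof}

We apply Lemma~\ref{lem:greedy} once to obtain $\cC_1$ and the anchors, and once more to obtain $\cC_2$. The weights, levels, shortcuts and masks then take $O(\tau m)$ additional time. Together with Section~\ref{sec:simulating}, this gives the following.

\begin{lemma}\label{lem:block}
Let $g\geq2$ and $\tau=g^3\ceil{\log g}\leq w$. For any NFA of size $m$ and any string $u$ of length $\tau$, a schedule of $O(\tau m)$ words can be built in $O(\tau^3m\log(\tau m))$ time and $O(\tau^2m)$ space. Given the schedule and any closed set $X$, we can compute $\Next(X,u)$ in $O(\tau m/g)$ time.
\end{lemma}

It remains to choose $g$. Fix a constant $0<\gamma<1$, and let $\lambda=2+\log_\sigma n$. Take the largest $g\geq2$ for which $\sigma^{\tau}\leq n^{\gamma/2}$. If there is none, then $\lambda=O(1)$ and we use the standard simulation. Otherwise $\tau\leq\log n\leq w$ and $g=\Theta((\lambda/\log\lambda)^{1/3})$.

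We build the schedules of all $\sigma^\tau$ blocks and store them in a table. This takes $O(n^\gamma m\log m)$ time and $O(n^\gamma m)$ space. We then cut $S$ into blocks. For each block we compute its table index in $O(\tau)$ time and apply Lemma~\ref{lem:block}. Fewer than $\tau$ letters remain at the end, and we process them by the standard simulation in $O(\tau m)$ time. We conclude:

\begin{theorem}\label{thm:main}
Let $A$ be an NFA of size $m$, possibly with $\epsilon$-transitions, and let $S$ be a string of length $n$ over an alphabet of size $\sigma\geq2$. Put $\lambda=2+\log_\sigma n$. For any constant $\gamma>0$, \textsc{NFA Acceptance} can be solved deterministically in
\[
O\left(nm\left(\frac{\log\lambda}{\lambda}\right)^{1/3}+n+n^\gamma m\log m\right)
\]
time and $O(n^\gamma m)$ space. All accepted prefixes of $S$ can be reported within the same bounds.
\end{theorem}

\section{Large Alphabets}\label{sec:alphabets}

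In this section $A$ has no $\epsilon$-transitions, and every state has at most $D$ outgoing transitions, where $D\geq2$ is a constant. The letters are integers of value $O(n+m)$. We show how to obtain a speedup that does not depend on the number of letters. The reason is that a letter which labels few transitions leaves a small state set, and this set needs many steps to grow again.

Let $g$ and $\tau$ be related as in Lemma~\ref{lem:block}. Call a letter \emph{rare} if it labels at most $m/(gD^\tau)$ transitions, and \emph{frequent} otherwise. There are fewer than $gD^\tau$ frequent letters, and we can identify and number them in $O(n+m)$ time. Form an automaton $A'$ from $A$ by deleting the transitions with rare labels and adding a loop labeled by a new letter $\#$ at every state. It has size $O(m)$. Reading $\#$ leaves a state set unchanged, so $\#$ can be used for padding.

We build the schedules of $A'$ for all blocks consisting of frequent letters and $\#$. There are at most $(gD^\tau+1)^\tau=2^{O(\tau^2)}$ such blocks. Take the largest $g$ for which $(gD^\tau+1)^\tau\leq n^{\gamma/2}$, with $0<\gamma<1$ fixed. For sufficiently large $n$ we then have
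\[
\tau=\Theta(\sqrt{\log n})\qquad\text{and}\qquad g=\Theta\left(\frac{(\log n)^{1/6}}{(\log\log n)^{1/3}}\right),
\]
and the tables take $O(n^\gamma m\log m)$ time to build. We repeat the following two steps until $S$ is exhausted.
\begin{enumerate}
\item Let $u$ be the longest prefix of the unread part of $S$ that has length at most $\tau$ and consists of frequent letters. Pad $u$ with $\#$ to length $\tau$ and apply its schedule.
\item If $|u|<\tau$ and letters remain, then the next letter is rare. Process the next $\tau$ letters, or all remaining letters if there are fewer, directly in $A$, keeping the current states in a list.
\end{enumerate}

Step 1 takes $O(\tau m/g+\tau)$ time. In step 2 we spend $O(m)$ time on the rare letter, after which the list has at most $m/(gD^\tau)$ states. Each further letter multiplies the number of states by at most $D$. Hence the list has at most $m/g$ states throughout the step. Using a reusable array of flags to remove duplicates, each further letter takes $O(m/g+1)$ time. Since $\tau\geq g$, step 2 also takes $O(\tau m/g+\tau)$ time. Every iteration except the last consumes at least $\tau$ letters. This proves:

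\begin{theorem}\label{thm:large}
Consider NFAs of size $m$ with constant out-degree and no $\epsilon$-transitions, and strings of length $n$, whose letters are integers of value $O(n+m)$. For any constant $\gamma>0$, \textsc{NFA Acceptance} can be solved deterministically in
\[
O\left(\frac{nm(\log\log n)^{1/3}}{(\log n)^{1/6}}+n+n^\gamma m\log m\right)
\]
time.
\end{theorem}

\section{String Matching in Labeled Graphs}\label{sec:graphs}

We are given a directed graph in which each vertex is labeled by a nonempty string, together with a pattern $S$ of length $n\geq1$. The \textsc{String Matching in Labeled Graphs} problem is to decide whether $S$ is a substring of the concatenation of the labels along some walk. Let $m$ be the number of edges plus the total length of the labels.

Create a state for each position in each label, and one additional state $f$. Add a transition from each position to the next position of the same label. From the last position of a vertex, add transitions to $f$ and to the first position of every out-neighbor. Label each transition by the letter at the position that it leaves, and make all states both start states and accepting states.

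A path that spells $S$ in this automaton leaves a sequence of positions that is an occurrence of $S$ in the graph. Conversely, every occurrence gives such a path, because every position has an outgoing transition. The automaton has size $O(m)$ and no $\epsilon$-transitions, and its out-degree is at most one more than that of the graph. Theorems~\ref{thm:main} and~\ref{thm:large} now give:

\begin{corollary}
\textsc{String Matching in Labeled Graphs} can be solved within the bounds of Theorem~\ref{thm:main} on every directed graph. If the graph has constant out-degree and the letters are integers of value $O(n+m)$, it can also be solved within the time bound of Theorem~\ref{thm:large}.
\end{corollary}

\end{document}
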